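# Convexity estimates and necks in the flow by a power of the mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the convexity estimate of Huisken and Sinestrari holds for closed mean convex hypersurfaces moving with speed $H^\alpha$. For surfaces in $\mathbb R^3$ it holds if and only if $\alpha\le 1$. When $\alpha<1$ it takes the stronger form $\lambda_1\ge -CH^\alpha$, and the exponent is optimal. In higher dimensions we prove the same estimate for an explicit interval of powers below $1$, and we show that the convexity estimate fails for every $\alpha>1$. We also show that periodic necks of revolution are asymptotically cylindrical for every $\alpha<1$ and in every dimension.

## 1. Introduction

Let $F_0:M\to\mathbb R^{n+1}$ be an immersion of a closed manifold of dimension $n\ge2$ with positive mean curvature, and let $\alpha>0$. The flow by the power $\alpha$ of the mean curvature (the $H^\alpha$-flow) is the family of immersions solving

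$$\frac{\partial F}{\partial t}=-H^\alpha\nu,\qquad F(\cdot,0)=F_0. \tag{1.1}$$

*Sign conventions.* The unit normal $\nu$ and the Weingarten map $A=d\nu$ are chosen so that a sphere with its outer normal has $A>0$. The eigenvalues of $A$ are $\lambda_1\le\dots\le\lambda_n$, its associated bilinear form is $h$, and $H=\operatorname{tr}A$.

The equation is parabolic when $H>0$, and its speed is a convex or a concave function of $A$. We shall use the following standard facts (see [Sc05]). There is a unique smooth solution on a maximal interval $[0,T)$, with $T<\infty$. The minimum of $H$ does not decrease. A local bound on $|A|$ gives local bounds on its derivatives, so $|A|$ is unbounded on $[0,T)$. Disjoint solutions remain disjoint.

For $\alpha=1$, the study of singularities rests on the following property.

**Definition 1.** A solution of (1.1) satisfies the *convexity estimate* if for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that

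$$\lambda_1\ge-\varepsilon H-C_\varepsilon\quad\text{on }M\times[0,T).$$

Huisken and Sinestrari ([HS1], [HS2]) proved that every closed mean convex solution of the mean curvature flow has this property. White [Wh] proved the convexity of blow-up limits by other methods. The estimate has been extended to several classes of speeds which are homogeneous of degree one, by Andrews, Langford and McCoy ([ALM1], [ALM2]), Brendle and Huisken [BH] and Lynch [Ly]. Alessandroni and Sinestrari [AS] obtained it for speeds which differ from $H$ by a logarithmic factor.

For the powers $\alpha\neq1$, Schulze studied convex solutions in [Sc05], and applied weak mean convex solutions to isoperimetric inequalities in [Sc08]. As far as we know, it has remained open whether non-convex solutions of these flows satisfy the convexity estimate. We answer this question for surfaces, and for all $\alpha\ge\alpha_n$ in dimension $n$, where

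$$\alpha_n=\min\Big\{\frac{n-2}{n+2},\ \frac{n}{n+6}\Big\}.$$

Thus $\alpha_2=0$, $\alpha_3=1/5$, $\alpha_4=1/3$ and $\alpha_6=1/2$.

Section 2 contains the variation formulae. In Section 3 we prove the estimate for $\alpha<1$, using only the maximum principle. Sections 4 and 5 deal with hypersurfaces of revolution, which provide the counterexamples. Our main results are the following.

**Theorem 1.** *Let $0<\alpha<1$ and let $F$ be a closed mean convex solution of (1.1). Assume one of these conditions:*

(i) *$\alpha\ge\alpha_n$;*

(ii) *at $t=0$ one has $\lambda_1>-\dfrac{1+\alpha}{n(1-\alpha)}\,(\min H)^{1-\alpha}H^\alpha$.*

*Then there is a constant $C$, depending only on $n$, $\alpha$ and $F_0$, such that*

$$\lambda_1\ge -C\,H^\alpha\quad\text{on }M\times[0,T). \tag{1.2}$$

**Theorem 2.** *For every $n\ge2$ and $\alpha>0$ there is an embedded mean convex sphere in $\mathbb R^{n+1}$, invariant under the rotations about the $z$-axis and under $z\mapsto-z$, whose $H^\alpha$-flow has the following properties.*

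1. *The radius $\rho(t)$ of its section by $z=0$ tends to $0$ as $t\to T$.*
2. *If $\alpha>1$, the flow does not satisfy the convexity estimate.*
3. *If $\alpha_n\le\alpha<1$ and $0<\beta<\alpha$, there is $c>0$ such that, on that section, $H\to\infty$ and $\lambda_1\le-cH^\beta$ for $t$ close to $T$. Hence the exponent in (1.2) cannot be lowered.*

**Remark 1** (On the hypothesis $\alpha\ge\alpha_n$). It is empty for surfaces. For $n\ge3$ and $0<\alpha<\alpha_n$, we do not know whether the convexity estimate holds for all mean convex initial data. For these powers we prove only case (ii) of Theorem 1, and Theorem 4 below.

When $\alpha<1$ one has $CH^\alpha\le\varepsilon H+C_\varepsilon$. Moreover, after a dilation by a factor $Q$, the constant in (1.2) becomes $CQ^{\alpha-1}$. Together with [HS2] for $\alpha=1$, this gives

**Corollary 3.** *Let $\alpha>0$ and $\alpha\ge\alpha_n$. All closed mean convex solutions of (1.1) satisfy the convexity estimate if and only if $\alpha\le1$. If $\alpha<1$, every smooth blow-up limit of such a solution has $A\ge0$. For surfaces in $\mathbb R^3$ these statements cover every $\alpha>0$.*

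For necks of revolution no lower bound on the power is needed.

**Theorem 4.** *Let $0<\alpha<1$, $n\ge2$, $b=n-1$ and $\sigma=\alpha(1-\alpha)$. Consider the maximal $H^\alpha$-flow of a mean convex hypersurface obtained by rotating a positive periodic graph $r=u(z)$ about the $z$-axis. Put $\rho(t)=\min u(\cdot,t)$. Then:*

1. *$\rho(t)\to0$ as $t\to T$, and $\rho^{1+\alpha}=(1+\alpha)\,b^\alpha\,(T-t)\,\big(1+O(\rho^\sigma)\big)$.*
2. *For every $R$ there is $C_R$ such that, for $t$ close to $T$, one has $|u_z|\le C_R\,\rho^\sigma$ whenever $z$ is within distance $R\rho$ of a point where $u(\cdot,t)=\rho$.*

*In particular, the necks rescaled by $1/\rho$ converge in $C^1_{loc}$ to a round cylinder.*

For $\alpha=1$, the cylindrical shape of these necks was proved by Huisken [Hu] and by Altschuler, Angenent and Giga [AAG].

## 2. Variation formulae

Throughout the paper we write

$$S=H^\alpha,\qquad a=\alpha H^{\alpha-1},\qquad \mathcal D=\partial_t-a\Delta .$$

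**Lemma 5.** *Along (1.1),*

$$\mathcal DA=a|A|^2A+(1-\alpha)SA^2-(1-\alpha)\frac aH\,\nabla H\otimes\nabla H, \tag{2.1}$$

$$\mathcal DS=a|A|^2S,\qquad \mathcal D\nu=a|A|^2\nu. \tag{2.2}$$

*Proof.* For any normal speed $S$ one has $\partial_tA=\nabla^2S+SA^2$ and $\partial_t\nu=\nabla S$. In our case

$$\nabla^2S=a\nabla^2H-(1-\alpha)\frac aH\nabla H\otimes\nabla H .$$

Simons' identity $\nabla^2H=\Delta A-HA^2+|A|^2A$ and the relation $aH=\alpha S$ now give (2.1). The formulae (2.2) follow from $\partial_tH=\Delta S+|A|^2S$ and $\Delta\nu=\nabla H-|A|^2\nu$. ∎

We shall often use that, for a positive function $f$,

$$\mathcal D\log f=\frac{\mathcal Df}{f}+a|\nabla\log f|^2. \tag{2.3}$$

## 3. The convexity estimate (the proof of Theorem 1)

We compare the curvature with the speed $S$, and not with $H$. The term $(1-\alpha)SA^2$ in (2.1) then has a favourable sign when $\alpha<1$. The last term of (2.1) has the wrong sign, and we absorb it by means of the Codazzi equations.

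### 3.1. A lower bound for the scalar curvature

Let

$$G=\frac{|A|^2}{H}-H .$$

Up to a negative factor, this is the quotient of the first two elementary symmetric functions of $A$, which is also used in [HS2].

**Proposition 6.** *If $\frac{n-2}{n+2}\le\alpha<1$, then $\mathcal DG\le a|A|^2G$. Consequently, with $C_0=\max\{0,\max_{t=0}G/S\}$,*

$$|A|^2\le H^2+C_0H^{1+\alpha}\quad\text{on }M\times[0,T). \tag{3.1}$$

*Proof.* As a function of $A$, $G$ is homogeneous of degree one. In a principal frame its first derivative $\dot G$ is diagonal, with entries

$$\dot G_k=\frac{2\lambda_k}H-\frac{|A|^2}{H^2}-1=-\frac1{H^2}\Big(\sum_{l\ne k}\lambda_l^2+\big(\sum_{l\neq k}\lambda_l\big)^2\Big)\le0 .$$

Its second derivative is $\ddot G(B,B)=\frac2H\big|B-\frac{\operatorname{tr}B}{H}A\big|^2$. Put $s_k=\nabla_kH/H$. By (2.1),

$$\mathcal DG=a|A|^2G+(1-\alpha)S\sum_k\dot G_k\lambda_k^2-\frac aH\,\mathcal Q,$$

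where

$$\mathcal Q=2\sum_{i,j,k}(\nabla_kh_{ij}-s_kh_{ij})^2-(1-\alpha)\sum_k\Big(\sum_{l\ne k}\lambda_l^2+\big(\sum_{l\neq k}\lambda_l\big)^2\Big)s_k^2 .$$

The middle term is nonpositive, so it is enough to prove $\mathcal Q\ge0$.

Fix $k$, and define $p,m\in\mathbb R^{n-1}$ by

$$p_l=\nabla_kh_{ll}-s_k\lambda_l,\qquad m_l=s_k\lambda_l\qquad(l\ne k).$$

Since $\nabla_kh-s_kh$ is trace free, $\nabla_kh_{kk}-s_k\lambda_k=-\sum_l p_l$. By the Codazzi equations, $\nabla_lh_{kl}=\nabla_lh_{lk}=p_l+m_l$ for $l\neq k$. In the first sum of $\mathcal Q$ we keep only these components, which are distinct for distinct $k$. Then $\mathcal Q$ is at least the sum over $k$ of

$$2\Big(|p|^2+\big(\textstyle\sum p_l\big)^2+2|p+m|^2\Big)-(1-\alpha)\Big(|m|^2+\big(\textstyle\sum m_l\big)^2\Big). \tag{3.2}$$

Split each vector into its part parallel to $(1,\dots,1)$ and its orthogonal part. Then $|p|^2+(\sum p_l)^2=n|p_\parallel|^2+|p_\perp|^2$, and the same holds for $m$. For $c>0$ one has

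$$c|p|^2+2|p+m|^2\ge\frac{2c}{c+2}|m|^2.$$

Using this with $c=n$ and with $c=1$, we see that (3.2) is at least

$$n\Big(\frac4{n+2}-(1-\alpha)\Big)|m_\parallel|^2+\Big(\frac43-(1-\alpha)\Big)|m_\perp|^2\ \ge0 .$$

Hence $\mathcal DG\le a|A|^2G$. By (2.2), $G-C_0S$ satisfies the same inequality, and the maximum principle gives (3.1). ∎

For surfaces, (3.1) says that $2\lambda_1\lambda_2\ge-C_0H^{1+\alpha}$. This already implies (1.2), because $\lambda_2\ge H$ wherever $\lambda_1\le0$.

### 3.2. The smallest principal curvature

The choice of test vector in the next proof follows Andrews' form of the tensor maximum principle [An].

**Lemma 7.** *Let $0<\alpha<1$, $C>0$ and $B=A+CS\,\mathrm{Id}$. Suppose that $B>0$ for $0\le t<t_0$, where $0<t_0<T$, and that $B$ has a null vector at $(p,t_0)$. Then the number $x=-\lambda_1/H=CH^{\alpha-1}$ at that point satisfies*

$$2(1+\alpha x)^2<(1-\alpha)(1+nx). \tag{3.3}$$

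*Proof.* Take a principal frame at $p$ with $Be_1=0$, and extend it by radial parallel transport. Let $y_1,\dots,y_n$ be the corresponding normal coordinates. For $\gamma\in\mathbb R$, put $V=e_1+\gamma\sum_{l\ge2}y_le_l$. At time $t_0$ the function $\langle BV,V\rangle$ is nonnegative and vanishes at $p$. Therefore, at $p$,

$$\nabla B_{11}=0,\qquad \Delta B_{11}+4\gamma\sum_{l\ge2}\nabla_lh_{1l}+2\gamma^2\operatorname{tr}B\ge0 .$$

The first relation gives $\nabla_1h_{11}=-\alpha x\nabla_1H$. By the Codazzi equations,

$$\sum_{l\ge2}\nabla_lh_{1l}=\nabla_1H-\nabla_1h_{11}=(1+\alpha x)\nabla_1H .$$

Since $\operatorname{tr}B=H(1+nx)>0$, the best choice of $\gamma$ yields

$$\Delta B_{11}\ge\frac{2(1+\alpha x)^2}{1+nx}\,\frac{(\nabla_1H)^2}{H}.$$

As $t_0$ is the first time at which $B$ has a null vector, $\partial_tB_{11}\le0$. Then (2.1) and (2.2) give

$$0\ge\partial_tB_{11}\ge a\Big(\frac{2(1+\alpha x)^2}{1+nx}-(1-\alpha)\Big)\frac{(\nabla_1H)^2}{H}+(1-\alpha)S\lambda_1^2 .$$

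The last term is positive, because $\lambda_1=-CS\ne0$. So the expression in parentheses is negative. ∎

*Proof of Theorem 1.* In each case we choose $C$ with $B>0$ at $t=0$, and we show that (3.3) cannot hold at a first null vector.

*Case $\alpha\ge n/(n+6)$.* Take any $C>0$ with $B>0$ at $t=0$. Since $n(1-\alpha)\le6\alpha$,

$$2(1+\alpha x)^2-(1-\alpha)(1+nx)\ge1+\alpha-2\alpha x+2\alpha^2x^2>0$$

for every $x\geq0$.

*Case $\alpha\ge(n-2)/(n+2)$.* Take $C$ as before, with $C\ge(n-1)C_0$ in addition. At a first null vector, $|A|^2/H^2\ge x^2+(1+x)^2/(n-1)$. By (3.1),

$$(nx-n+2)(x+1)\le(n-1)C_0H^{\alpha-1}=\frac{(n-1)C_0}{C}\,x\le x .$$

Hence $0<x<(n-1)/n$. Now

$$2(1+\alpha x)^2-(1-\alpha)(1+nx)\ge2+4\alpha x-(1-\alpha)(1+nx).$$

The right-hand side is affine in $x$ and is positive at $x=0$. At $x=(n-1)/n$ it is increasing in $\alpha$, and for $\alpha=\frac{n-2}{n+2}$ it equals $\frac{2(n-2)^2}{n(n+2)}\ge0$. This contradicts (3.3).

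*Case (ii).* Take $C=\frac{1+\alpha}{n(1-\alpha)}(\min_{t=0}H)^{1-\alpha}$. Since $\min H$ does not decrease, $x\le\frac{1+\alpha}{n(1-\alpha)}$. Thus $(1-\alpha)(1+nx)\le2$, which again contradicts (3.3). ∎

## 4. Hypersurfaces of revolution

### 4.1. On the setting of Theorems 2 and 4

Let $r$ be the distance to the $z$-axis and let $b=n-1$. A hypersurface of revolution is generated by a profile curve in the half-plane $r\geq0$. We denote its arc length by $s$ and write

$$(r_s,z_s)=(\sin\theta,\cos\theta),\qquad v=\cos\theta,\qquad q=r_s/r .$$

The normal has radial component $v$ and axial component $\nu_z=-r_s$. The principal curvatures are $\kappa=-\theta_s$ and $k=v/r$, the latter with multiplicity $b$. Hence

$$H=\kappa+bk,\qquad k^2+q^2=r^{-2}.$$

Thus $H$ is the curvature of the profile for the density $r^b$. For $\alpha=1$, the two summands of $H$ are compared by the maximum principle in [Hu] and [AAG], and for more general densities in [MV]. We adapt this method in Proposition 10.

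**Lemma 8.** *Where $r>0$,*

$$v_s=\kappa r_s,\qquad (r^bv)_s=r^bH\,r_s, \tag{4.1}$$

$$\mathcal Dv=a\Big(|A|^2-\frac b{r^2}\Big)v,\qquad \mathcal Dr=-(1-\alpha)Sv-\frac{ab}r. \tag{4.2}$$

*Where $v>0$, one also has $(\sin\theta)_z=-\kappa$.*

*Proof.* The identities (4.1) and the last assertion follow from the definitions. The components of $\nu$ orthogonal to the axis are $v\omega_i$, with $\omega\in S^{n-1}$, and $\Delta(v\omega_i)=(\Delta v-bv/r^2)\omega_i$. So (2.2) gives the formula for $v$. The formula for $r$ follows from $\partial_tr=-Sv$ and $\Delta r=b/r-Hv$. ∎

Since $H>0$, (4.1) has the following consequence. Suppose that $r$ is monotone on an arc of the profile, and that $v=1$ and $r\ge\rho$ at the end where $r$ is smallest. Then

$$v\ge(\rho/r)^b\quad\text{on that arc}. \tag{4.3}$$

The next lemma is a weighted version of Tso's bound for the speed [Ts].

**Lemma 9.** *Let $0\le\varepsilon\le1$ and $f_0>0$, and put*

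$$f=v+\varepsilon\nu_z,\qquad Z=\frac{S\,r^\alpha}{f-f_0}.$$

*There is $C=C(n,\alpha,f_0)$ such that $Z\le C$ at every point where $r>0$, $f\ge2f_0$, $\nabla Z=0$ and $\mathcal D\log Z\ge0$.*

*Proof.* By (2.2) and (4.2), $\mathcal Df=a|A|^2f-abv/r^2$. At the given point,

$$\frac{S_s}S=\frac{f_s}{f-f_0}-\alpha q .$$

We also have $|f_s|\le2|A|$, $|k|\le 1/r$, $|q|\le1/r$, $S\le a\sqrt n|A|/\alpha$ and $f_0\le f-f_0\le2$. In $\mathcal D\log Z$, computed by (2.3), the terms quadratic in $f_s$ cancel. What remains gives

$$0\le\mathcal D\log Z\le a\Big(-\frac{f_0}2|A|^2+C'\frac{|A|}r+\frac{C'}{r^2}\Big),$$

with $C'=C'(n,\alpha,f_0)$. Thus $r|A|$ is bounded, and so is $Z$. ∎

### 4.2. The proof of Theorem 4

The graph evolves by $u_t=-S/v$, and $T<\infty$ by (2.2). The function $\rho$ is decreasing.

Suppose that $\rho\ge\rho_0>0$ on $[0,T)$. Then (4.3) bounds $v$ from below. Lemma 9 with $\varepsilon=0$ bounds $H$, and hence $k$ and $\kappa=H-bk$ are bounded. The solution would then extend beyond $T$. So $\rho\to0$.

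The main step is a sharp lower bound for $-u_t$, of the kind introduced by Friedman and McLeod [FM] for semilinear heat equations.

**Proposition 10.** *Under the hypotheses of Theorem 4 there is $C>0$ such that*

$$\frac Sv\ge\frac{b^\alpha}{r^\alpha(1+Cr^\sigma)}\quad\text{for all }t\in[0,T). \tag{4.4}$$

*Proof.* Let $g(r)=\alpha\log r+\log(1+Cr^\sigma)$ and $\Phi=\log S-\log v+g(r)$. Choose $C$ so large that $\Phi>\alpha\log b$ at $t=0$. Put

$$m=\frac{\sigma Cr^\sigma}{1+Cr^\sigma}\in(0,\sigma),\qquad p=rg'=\alpha+m .$$

Then $p<1$, and $rp'=\sigma m(1-m/\sigma)<p$.

Suppose that $\Phi$ reaches the value $\alpha\log b$ for the first time at some point. There $\mathcal D\Phi\le0$ and $\Phi_s=0$. By (4.1), $v_s/v=q\kappa/k$, and therefore $S_s/S=q(\kappa/k-p)$. From (2.2), (2.3) and (4.2),

$$\frac{\mathcal D\Phi}a=\frac{(1-p)b}{r^2}+q^2\Big(p^2+p-rp'-\frac{2p\kappa}k\Big)-\frac{p(1-\alpha)}\alpha Hk .$$

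Substituting $r^{-2}=k^2+q^2$ and $H=\kappa+bk$, we get

$$\frac{\mathcal D\Phi}a=q^2\Big((1-p)b+p^2+p-rp'-\frac{2p\kappa}k\Big)+\frac k\alpha\Big(-p(1-\alpha)\kappa-bmk\Big). \tag{4.5}$$

The equality $\Phi=\alpha\log b$ means that $(Hr/b)^\alpha=v(1-m/\sigma)$. Since $\alpha<1$,

$$\frac H{bk}=v^{1/\alpha-1}\Big(1-\frac m\sigma\Big)^{1/\alpha}<1-\frac m\sigma,$$

that is, $-\kappa>bkm/\sigma>0$. As $p(1-\alpha)/\sigma=p/\alpha>1$, both parentheses in (4.5) are positive. So $\mathcal D\Phi>0$, a contradiction. ∎

*Proof of Theorem 4.* At a minimum point of $u$ we have $v=1$ and $\kappa\le0$. By (4.4), the locally Lipschitz function $\rho$ satisfies

$$\frac{b^\alpha}{1+C\rho^\sigma}\le-\rho^\alpha\rho'\le b^\alpha$$

almost everywhere. Integration over $[t,T)$ proves point 1.

For point 2, fix $t$ close to $T$ and a minimum point $z_0$. Put $y=(z-z_0)/\rho$, $U=u/\rho\ge1$, $\zeta=\sin\theta$ and $\ell=b/\alpha$. With $X=v/(1+Cu^\sigma)$, inequality (4.4) gives

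$$-\kappa=bk-H\le\frac bu\big(1-X^{1/\alpha}\big)\le\frac\ell u\,(1-X)\le\frac\ell u\,\big(|\zeta|+Cu^\sigma\big).$$

Since $U\ge1$ and $\sigma<1$, it follows that

$$\zeta_y\le\ell\,(|\zeta|+C\rho^\sigma),\qquad\zeta(0)=0. \tag{4.6}$$

By Gronwall's inequality, $\zeta\le C\rho^\sigma e^{\ell y}$ for $y\ge0$. Hence $U\le1+O(\rho^\sigma)$ on $[0,R]$.

Now suppose that $\zeta(y_1)=-\eta$ at some $y_1\in[0,R]$, with $\eta\ge2Ce^\ell\rho^\sigma$. Then (4.6) keeps $\zeta\le-\frac12\eta e^{-\ell}$ on $[y_1,y_1+1]$. On that interval $U_y=\tan\theta\le\zeta$, so

$$1\le U(y_1+1)\le U(y_1)-\tfrac12\eta e^{-\ell}.$$

Thus $\eta=O(\rho^\sigma)$. This proves point 2 for $y\geq0$, and the case $y\le0$ is symmetric. ∎

## 5. The curvature of a neck (the proof of Theorem 2)

### 5.1. A dumbbell whose first singularity is at the neck

Consider the Delaunay unduloid with $H=1/2$ and neck radius $\rho(0)$, with a neck at $z=0$. Between this neck and the next bulge, its profile is determined by

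$$r^bv=\rho(0)^b+\frac{r^n-\rho(0)^n}{2n}.$$

As $\rho(0)\to0$, the two adjacent bulges converge to spheres of radius $2n$ tangent at the origin, and the convergence is smooth away from the axis. Just beyond each bulge, we join the unduloid to the corresponding sphere with a cut-off function.

For small $\rho(0)$ this gives a symmetric embedded sphere with the following properties:

- $H\ge1/4$, and $v>0$ away from the two tips;
- each half encloses a ball of radius $2$ centred on the axis;
- on the half $z>0$, the function $r$ has exactly one critical point, which is a nondegenerate maximum.

Let $\rho(t)$ be the radius of the section $z=0$ of its flow. Then $\rho'\le-4^{-\alpha}$, so $T\le4^\alpha\rho(0)$. We fix $\rho(0)<1$ so small that, by comparison with shrinking spheres, each half encloses a ball of radius $1$ for all $t<T$.

**Proposition 11.** *For every $t<T$, the half $z\ge0$ of the profile is a graph $r=u(z,t)$. It consists of a rising arc, which goes from $r=\rho(t)$ to a point with $r\ge1$, followed by a falling arc which ends on the axis. In the interior of the rising arc $u_z>0$. Moreover $\rho(t)\to0$ as $t\to T$.*

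*Proof.* By (2.2), $v\omega_1$ solves a linear parabolic equation on the half $\{\omega_1>0\}$ of $M$, with zero boundary values. So $v$ stays positive away from the tips, and the profile is a graph.

The function $\nu_z=-r_s$ solves the same equation. It vanishes at $z=0$ and is positive near the tip of the half $z>0$. By Angenent's theorem [Ang], the number of its zeros in between does not increase, so it is at most one. Since $r$ goes from $\rho<1$ up to at least $1$ and then down to $0$, there is exactly one such zero. This gives the two arcs.

Suppose now that $\rho\ge\rho_0>0$ on $[0,T)$. By (4.3), $v\ge v_0$ on the rising arc, for a constant $v_0\in(0,1]$. Put $\varepsilon=v_0/2$. Then $f=v+\varepsilon\nu_z\ge\varepsilon$ on the rising arc. The same bound holds on the falling arc, where $v$ and $\nu_z$ are both nonnegative.

At $z=0$ we have $\kappa\le0$, so $H\le b/\rho_0$ there. At the tip, the function $Z$ of Lemma 9 vanishes. Lemma 9 with $f_0=\varepsilon/2$ therefore bounds $Z$ on the half $z\geq0$. Hence

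$$H\le C/r,\qquad |A|\le C/r,$$

and the flow extends smoothly up to $t=T$ on the region $r>1/4$.

By the strong maximum principle, $\nu_z$ stays positive up to $t=T$ at the points of the falling arc where $r=1/2$. So $S/\nu_z$ is bounded there. By (2.2), this quotient solves a parabolic equation without term of order zero. It is therefore bounded on the whole cap $r\le1/2$ of the falling arc, and so is $H$.

Integrating (4.1) from the tip gives $r^bv\le Cr^n$ on the cap. Thus $k$ and $\kappa$ are bounded there too. We conclude that $|A|$ is bounded on $M\times[0,T)$, which is impossible. ∎

This proves point 1 of Theorem 2.

### 5.2. The proof of points 2 and 3 of Theorem 2

Both points will follow from one lower barrier for the slope $u_z$.

**Proposition 12.** *Assume that the flow of Section 5.1 satisfies the convexity estimate, and let $0<\beta<\alpha$. Then $\beta\le1$. Moreover, at $z=0$ one has $\rho H\to b$, and there is $c>0$ such that $-\kappa\ge c\,\rho^{-\beta}$ for $t$ close to $T$.*

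*Proof.* Put $\mu=b(1-\beta/\alpha)>0$ and $R^2=84/\mu$. All the terms $o(1)$ below refer to $t\to T$.

*Step 1. The neck is almost cylindrical.* At the points of the rising arc where $\kappa\le0$, we have $H\le b/\rho$. The convexity estimate then gives $-\kappa\le o(1)/\rho$ on the whole rising arc. Since $(\sin\theta)_z=-\kappa$, we get $\sin\theta=o(1)$ and $u\le(1+o(1))\rho$ on the part of that arc where $z\le R\rho$. The arc ends at $r\ge1$, so it extends beyond $z=R\rho$.

Writing $w=u_z$, we have shown that

$$0<w=o(1),\qquad u=(1+o(1))\rho\qquad\text{for }0<z\le R\rho. \tag{5.1}$$

At $z=0$ we have $0\le-\kappa\le o(1)/\rho$. Hence $\rho H\to b$ there, and

$$-\frac{\rho'}\rho=\frac b\alpha\,\varpi\,(1+o(1)),\qquad\text{where }\ \varpi=\alpha b^{\alpha-1}\rho^{-1-\alpha}. \tag{5.2}$$

*Step 2. The equation for the slope.* With $W=\sqrt{1+w^2}$, the flow is

$$u_t=-WH^\alpha,\qquad H=\frac b{uW}-\frac{w_z}{W^3}.$$

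Differentiating with respect to $z$, we obtain

$$w_t=\frac a{W^2}w_{zz}+c_0w,\qquad c_0=\frac{ab}{u^2}-w_z\Big(\frac SW-\frac{ab}{uW^2}+\frac{3aw_z}{W^4}\Big). \tag{5.3}$$

Consider a point with $0<z\le R\rho$ at which $\rho|w_z|$ is small. By (5.1), at this point

$$\frac a{W^2}=\varpi\rho^2(1+E),\qquad c_0=\varpi\, b\,(1+E), \tag{5.4}$$

where $E$ denotes quantities satisfying $|E|\le o(1)+C\rho|w_z|$.

*Step 3. The barrier.* For $0\le y\le R$, put $\xi=y^2/R^2$ and $\psi(y)=y(1-\xi)^3$. Then $y\psi'\le\psi$, and

$$\psi''+\mu\psi=y(1-\xi)\Big(\mu(1-\xi)^2+\frac{42\xi-18}{R^2}\Big)\ge\frac3{R^2}\,y(1-\xi). \tag{5.5}$$

The inequality is checked separately for $\xi\ge1/2$ and $\xi\le1/2$, using $\mu/4=21/R^2$. We also have

$$|\psi|+|y\psi'|+|\psi''|\le C\,y(1-\xi). \tag{5.6}$$

Let $\delta_1>0$ be small and let $t_1$ be close to $T$; both will be fixed below. By (5.1) and Hopf's lemma for (5.3) at $z=0$, there is $\delta_0\in(0,\delta_1)$ such that $w\ge\delta_0\psi(z/\rho)$ on $[0,R\rho]$ at time $t_1$. Define

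$$\delta(t)=\delta_0\Big(\frac{\rho(t)}{\rho(t_1)}\Big)^{1-\beta},\qquad\underline w(z,t)=\delta(t)\,\psi\big(z/\rho(t)\big).$$

We claim that $w\ge\underline w$ on $0\le z\le R\rho(t)$, on every interval $[t_1,t_2]$ with $t_2<T$ on which $\delta\le\delta_1$.

Otherwise, choose $\Lambda$ larger than the maximum of $c_0$ on this compact region. Then $e^{-\Lambda t}(w-\underline w)$ has a negative minimum. It is attained at a point with $t>t_1$ and $0<z<R\rho$. At that point

$$w_z=\underline w_z,\qquad w_{zz}\ge\underline w_{zz},\qquad w_t-\underline w_t\le\Lambda(w-\underline w). \tag{5.7}$$

In particular $\rho|w_z|\le C\delta_1$, so (5.4) applies. Moreover, with $y=z/\rho$,

$$\underline w_t=-\frac{\rho'}\rho\,\delta\,\big(y\psi'+(\beta-1)\psi\big).$$

Combining (5.2), (5.4), (5.6), the inequality $y\psi'\le\psi$ and then (5.5), we get

$$\begin{aligned}\frac a{W^2}\underline w_{zz}+c_0\underline w-\underline w_t&\ge\varpi\delta\Big(\psi''+\mu\psi-\big(o(1)+C\delta_1\big)\,y(1-\xi)\Big)\\&\ge\varpi\delta\,y(1-\xi)\Big(\frac3{R^2}-o(1)-C\delta_1\Big).\end{aligned}$$

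Here $C$ depends only on $n$, $\alpha$ and $\beta$. We fix first $\delta_1$ and then $t_1$ so that the last factor is positive for $t\geq t_1$. By (5.1), we may also require that

$$w<\delta_1\max\psi\qquad\text{for }t\ge t_1,\ 0\le z\le R\rho. \tag{5.8}$$

Then (5.3) and (5.7) give

$$\Lambda(w-\underline w)\ge w_t-\underline w_t>c_0(w-\underline w).$$

This is impossible, because $w<\underline w$ and $\Lambda>c_0$. The claim is proved.

*Step 4. Conclusion.* If $\beta>1$, then $\delta$ increases and reaches the value $\delta_1$ at some time $t_2<T$, because $\rho\to0$. At that time the claim contradicts (5.8). So $\beta\le1$.

Consequently $\delta\le\delta_1$ on $[t_1,T)$, and $w\ge\underline w$ for all these times. Both functions vanish at $z=0$, and $\psi'(0)=1$. Therefore

$$-\kappa(0,t)=w_z(0,t)\ge\frac{\delta(t)}{\rho(t)}=c\,\rho(t)^{-\beta}.\qquad∎$$

*Proof of Theorem 2.* Point 1 is contained in Proposition 11.

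If $\alpha>1$ and the convexity estimate held, Proposition 12 with $1<\beta<\alpha$ would give a contradiction. This proves point 2.

If $\alpha_n\le\alpha<1$, the convexity estimate holds by Theorem 1. Then Proposition 12 gives $\rho H\to b$ and $\lambda_1=\kappa\le-c\rho^{-\beta}$ at $z=0$, which is point 3. ∎
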